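\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\sk}{\mathrm{sk}}

\begin{document}

\title{On interval edge-colorings of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{interval $t$-coloring} of a graph $G$ is a proper edge-coloring that uses exactly the colors $1,\ldots,t$ and in which the colors at every vertex are consecutive. In 2023, it was shown that $t\leq \frac{3|V(G)|-4}{2}$ when $G$ is planar, which settled a conjecture of Axenovich. We extend this result to all surfaces: if $G$ has Euler genus at most $g$, then $t\leq \frac{3|V(G)|-4}{2}+\frac{2g}{7}$. The integer part of this bound is attained for every $g$ and every order at least $\frac{16g}{7}+10$. In particular, the planar bound remains true on the projective plane and fails on all surfaces of larger Euler genus. We also show that $t\leq \frac{3|V(G)|-4}{2}+\frac{s}{10}$ if $G$ can be made planar by deleting at most $s$ edges. The integer part of this bound is attained for every $s$.
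\end{abstract}

\section{Introduction}

Our terminology follows \cite{West} for graphs and \cite{MT} for embeddings. Graphs are finite and simple unless they are called multigraphs, and surfaces are closed and connected. We write $V(G)$ and $E(G)$ for the vertex set and the edge set of $G$, and $x_+$ for $\max\{x,0\}$. The sphere with $h$ handles has \emph{Euler genus} $2h$, and the sphere with $g$ crosscaps has Euler genus $g$. The least Euler genus of a surface in which $G$ embeds is denoted by $\eg(G)$. The \emph{skewness} $\sk(G)$ is the least number of edges whose deletion makes $G$ planar.

A proper edge-coloring of $G$ is an \emph{interval $t$-coloring} ($t\geq1$) if its set of colors is $\{1,\ldots,t\}$ and the colors at each vertex are consecutive integers. Let $\mathfrak{N}$ be the class of graphs having such a coloring for some $t$, and for $G\in\mathfrak{N}$ let $W(G)$ be the largest such $t$. These colorings model timetables without idle periods. They go back to Asratian and Kamalian \cite{AK}, who showed that $W(G)\leq |V(G)|-1$ for triangle-free graphs $G\in\mathfrak{N}$.

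Let $G\in\mathfrak{N}$ have $n$ vertices. Kamalian \cite{Kam} obtained the bound $W(G)\leq 2n-3$, and Giaro, Kubale and Ma\l afiejski \cite{GKM} lowered it to $2n-4$ for $n\geq 3$. Petrosyan \cite{Pet} showed that the coefficient $2$ is optimal. For planar graphs, Axenovich \cite{Axen} obtained the bound $\frac{11}{6}n$ and conjectured the bound $\frac32 n$. In 2023, Hambardzumyan and Muradyan \cite{HM} and, independently, Hollom, Portier and Versteegen \cite{HPV} (see also \cite{AGH}) proved the sharp inequality $W(G)\leq\frac{3n-4}{2}$ for planar graphs. Both proofs cut the graph at the colors that are used once and then count edges. For graphs of Euler genus $g$, this method leads to an additional term $\frac{3g}{2}$. Recently, Lin \cite{Lin} proved that $W(G)\leq 2n-\log_2 n+O(1)$ in general and determined $W(K_n)$ for even $n$. Lin also obtained bounds with the optimal leading term $(2-\frac2r)n$ for $K_{r+1}$-free graphs; for $K_5$-free graphs of even order the bound is again $\frac{3n-4}{2}$. However, $K_6$ embeds in every surface other than the sphere, so on these surfaces the clique number alone gives no coefficient below $\frac53$.

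Here we prove that $W(G)\leq\frac{3n-4}{2}+\frac27\eg(G)$ for all $G\in\mathfrak{N}$. With a matching construction, this determines the maximum of $W(G)$ over graphs of order $n$ and Euler genus at most $g$, for all $g$ and all $n\geq\frac{16g}{7}+10$. We also prove the sharp bound $W(G)\leq\frac{3n-4}{2}+\frac1{10}\sk(G)$. Each of these results contains the planar theorem. Two of our tools are borrowed. The cutting at colors used once comes from \cite{HM,HPV}. The positions, the triangular inequality (\ref{tent}) and the use of a discrete minimum principle in Lemma \ref{Segment} are adapted from Sections 2 and 3 of \cite{Lin}.

\section{Main Results}

We start with two known facts on embeddings and then prove three lemmas.

\begin{lemma}\cite{Miller,Richter}\label{Additive}
If $G_1$ and $G_2$ are disjoint, or have exactly one edge and its two ends in common, then $\eg(G_1\cup G_2)=\eg(G_1)+\eg(G_2)$.
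\end{lemma}

\begin{lemma}\cite{Ringel}\label{Ringel}
The surface of Euler characteristic $-1$ has no simplicial triangulation with $8$ vertices.
\end{lemma}

The \emph{excess} of an interval $t$-coloring of $G$ is the integer
$$\varepsilon=2t-3|V(G)|+4.$$
We call the coloring \emph{reduced} if $G$ is connected, $t\geq3$, the colors $1$ and $t$ are used once, and every other color is used at least twice.

\begin{lemma}\label{Reduce}
Let $\pi$ be one of the parameters $\frac47\eg$ and $\frac15\sk$. If $\varepsilon\leq\pi(G)$ for all reduced colorings of all graphs $G$, then the same holds for all interval colorings.
\end{lemma}
\begin{proof}
For $G_1,G_2$ as in Lemma \ref{Additive} we have $\pi(G_1\cup G_2)\geq\pi(G_1)+\pi(G_2)$. To see this for skewness, let $F$ be a smallest set of edges such that $(G_1\cup G_2)-F$ is planar. The only nontrivial case is that $F$ contains the common edge $xy$. If $G_2-F$ has a path from $x$ to $y$, then $(G_1-F)+xy$ is planar, and otherwise $(G_2-F)+xy$ is planar. Thus $xy$ has to be deleted from only one of the two graphs.

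Take a counterexample with $|V(G)|+|E(G)|$ minimum. Since $\varepsilon>0$, we have $t\geq 3$. An isolated vertex could be deleted, and so could an edge of color $1$ or $t$ if this color were repeated. If $G$ is disconnected, then the colors of each component form an interval, and $\varepsilon$ is at most the sum of the excesses of the components. This contradicts minimality.

Finally, suppose that a color $c$ with $1<c<t$ appears on just one edge. Let $G_1$ be formed by the edges of color at most $c$, and $G_2$ by those of color at least $c$. Every common vertex is incident to the color $c$, so $G_1$ and $G_2$ share only this edge and its ends. After a shift of colors, both are interval colored, and their excesses add up to $\varepsilon$. This again contradicts minimality. Hence the counterexample is reduced.
\end{proof}

We shall cut a reduced coloring at the colors that are used twice. The parts are of the following kind. A \emph{segment} $B$ consists of finite sets $U_0,\ldots,U_{\tau+1}$ ($\tau\geq0$) and pairwise disjoint sets of unordered pairs $P,M_1,\ldots,M_\tau,Q$ such that
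\begin{itemize}
\item the sets $U_c$ containing any given element are consecutive;
\item the \emph{end sets} $S=U_0$ and $S'=U_{\tau+1}$ have four elements each, $P\subseteq\binom{S}{2}$ and $Q\subseteq\binom{S'}{2}$;
\item $M_c$ is a perfect matching of $U_c$ and $|M_c|\geq3$ ($1\leq c\leq\tau$).
\end{itemize}
The pairs in $P,M_1,\ldots,M_\tau,Q$ are called \emph{used}. A \emph{cross pair} joins $S\setminus S'$ to $S'\setminus S$. Put $V(B)=\bigcup U_c$, $N=|V(B)|$, $u=|P|$, $v=|Q|$, and
$$e(B)=2\tau+u+v-3N+6,\qquad \xi(B)=\sum_{c=1}^{\tau}(|M_c|-2),\qquad w(B)=17e(B)-4\xi(B).$$
For $r\in\{1,2\}$, we call $B$ \emph{exceptional of type $r$} if $e(B)=r$, $\xi(B)=4r$, $N=|S\cup S'|=6+r$, all pairs inside $S$ and inside $S'$ are used, and exactly $8r$ cross pairs are used. In this case $w(B)=r$ and $|S\cap S'|=2-r$.

\begin{lemma}\label{Segment}
If $w(B)>0$, then $B$ is exceptional. In particular, every segment satisfies $w(B)\leq2$ and $4e(B)\leq\xi(B)$.
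\end{lemma}
\begin{proof}
Write $e=e(B)$ and $\xi=\xi(B)$, and assume $17e>4\xi$, so that $e\geq1$. If $\tau=0$, then $u+v$ is at most $6$, $9$ and $12$ for $N=4$, $N=5$ and $N\geq6$, respectively, which gives $e\leq0$. Hence $\tau\geq1$ and $N\geq6$.

\medskip\noindent\emph{Step 1: two counting inequalities.}
Define the \emph{position} of $U_c$ and of $M_c$ to be the integer
$$p_c=2+\frac12\sum_{j=1}^{c}|U_j\triangle U_{j-1}|.$$
Then $p_0=2$, $p_{\tau+1}=N-2$ and $|U_c\triangle U_{c'}|\leq2|p_c-p_{c'}|$. Comparison with the end sets gives $|M_c|\leq p_c\leq N-|M_c|$. For $3\leq j\leq N-3$, let $a_j$ be the number of matchings at position $j$, and let $b_j$ be their common size. We put $b_j=3$ if $a_j=0$.

A perfect matching of a set $U$ has at least $\frac12(|A\cap U|-|U\setminus A|)=\frac12(|A|-|A\triangle U|)$ pairs inside any set $A$. Taking $A=S$ and $A=S'$, we get
\begin{equation}\label{ends}
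u+a_3\leq6,\qquad v+a_{N-3}\leq6.
\end{equation}
Now let $a_i\geq1$ and $b=b_i$, and let $A$ be the set at position $i$. Then $|A\cap S|\geq4-(i-b)$ and $|A\cap S'|\geq 4-(N-i-b)$. Put $\theta_0(x)=x$, $\theta_1(x)=(x-3)_+$, and $\theta_r(x)=0$ for $r\geq2$. Counting the used pairs inside $A$ gives
\begin{equation}\label{tent}
T_i:=\theta_{i-b}(u)+\sum_{j=3}^{N-3}(b-|i-j|)_+\,a_j+\theta_{N-i-b}(v)\leq b(2b-1).
\end{equation}

\medskip\noindent\emph{Step 2: if $5e-\xi\geq2$, then $5e-\xi=2$ and at least three matchings have size at least $4$.}
Put
$$h_2=5u-23,\qquad h_j=(12-b_j)a_j-15\quad(3\leq j\leq N-3),\qquad h_{N-2}=5v-23.$$
Then $2\eta:=\sum_j h_j=5e-\xi-1\geq1$. For integers $x$ let $f(x)=\frac12\sum_j h_j|x-j|$, so that
$$f(x+1)-f(x)=-\eta+\sum_{j\leq x}h_j.$$
By (\ref{ends}) we have $h_3\leq39-9u$, and therefore
\begin{equation}\label{start}
f(2)-f(3)=\eta+23-5u,\qquad f(2)-f(4)\geq2\eta+7-u>0.
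\end{equation}
Moreover, $f$ is strictly decreasing for $x\leq2$, and symmetric statements hold at the other end. Thus $f$ has a minimum, and every minimizer $j$ lies in $[3,N-3]$. At a minimizer we have $h_j\geq0$. Hence $a_j\geq2$, and $a_j\geq3$ if $b_j\geq5$.

Let $i$ be the smallest minimizer, let $b=b_i$, and put
$$Y=\sum_{j=3}^{N-3}(b-|i-j|)_+(b_j-3)a_j\geq b(b-3)a_i.$$
Set $\rho_0(x)=x-1$, $\rho_1(x)=5x-8-9(x-3)_+$, and $\rho_r(x)=0$ for $r\geq2$. Define
$$\Lambda=f(i-b)-f(i)-\rho_{i-b}(u),\qquad \Lambda'=f(i+b)-f(i)-\rho_{N-i-b}(v).$$
We have $f(i-b)+f(i+b)-2f(i)=\sum_j(b-|i-j|)_+h_j$ and $\sum_{j=1}^{N-1}(b-|i-j|)_+=b^2$. Substituting the values of $h_j$, we obtain
\begin{equation}\label{key}
\Lambda+\Lambda'=9T_i-15b^2-Y\leq3b(b-3)-Y.
\end{equation}

Let us bound $\Lambda$ from below. If $i-b\geq2$, then $\Lambda>0$ by the choice of $i$. If $i-b=1$, then again $\Lambda>0$: for $u\geq5$ we have $\rho_1(u)<0$, and for $u\leq4$ we have $f(1)-f(3)\geq24-5u>\rho_1(u)$. If $i=b$, then (\ref{start}) gives
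\begin{equation}\label{foot}
\Lambda\geq4\eta+8-2u+f(4)-f(i).
\end{equation}
In the same way, $\Lambda'\geq0$ if $i<N-b$, and $\Lambda'\geq4\eta+8-2v$ if $i=N-b$. By (\ref{ends}), it follows that
\begin{equation}\label{positive}
\Lambda+\Lambda'>0,\text{ unless }(i=b\text{ and }a_3\leq1)\text{ or }(i=N-b\text{ and }a_{N-3}\leq1).
\end{equation}

If $b=3$, then $a_i\geq2$ and (\ref{positive}) contradict (\ref{key}).

Suppose that $b=4$ and $a_i=2$. Then $h_i=1$, so $f(i\pm1)-f(i)\leq1$. Since $f(i\pm2)\geq f(i)$, we get $h_{i\pm1}\geq-2$. As $4\leq i\leq N-4$, this means $a_{i\pm1}\geq2$. By (\ref{positive}) and (\ref{key}), $9T_i>240+Y$. If $b_{i-1}\geq4$ or $b_{i+1}\geq4$, then $Y\geq14$, contrary to $T_i\leq28$. Otherwise $T_i+a_{i-1}+a_{i+1}=T_{i-1}+T_{i+1}\leq30$, so $T_i\leq26$, which is again a contradiction.

Consequently $b\geq4$ and $a_i\geq3$, and the right side of (\ref{key}) is at most $0$. It remains to exclude $\eta\geq1$. In that case $\Lambda,\Lambda'\geq0$, so $\Lambda=0$ and equality holds in (\ref{key}). This requires $i=b$ and, by (\ref{foot}), $\eta=1$, $u=6$ and $f(4)=f(i)$. Hence $i=b=4$, $T_4=28$, $Y=12$, $a_4=3$ and $a_3=0$. Now $f(5)-f(4)=-1+7-15+9=0$, so $5$ is a minimizer and $a_5\geq2$. Since $Y=12$, we have $b_5=3$. But then $T_5=T_4-u-2a_4=16$, contrary to (\ref{tent}).

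\medskip\noindent\emph{Step 3: the remaining segments.}
By Step 2, $17e>4\xi\geq20e-8$. Thus $(e,\xi)$ is $(2,8)$, $(1,4)$ or $(1,3)$. The last pair is impossible, since Step 2 would give $\xi\geq6$.

Let $(e,\xi)=(2,8)$. By Step 2, $N\geq8$ and $\tau\leq5$. Since $3N=2\tau+u+v+4\leq26$, we have $N=8$ and $2\tau+u+v=20$. There are $\xi+2\tau+u+v=28$ used pairs, so all pairs are used. An element of $S\cap S'$ would lie in at least $\tau+u+v-6=14-\tau>7$ used pairs. Hence $S\cap S'=\emptyset$, and $B$ is of type 2.

Let $(e,\xi)=(1,4)$. Then $\tau\leq4$ and $2\tau+u+v=3N-5$, so $N\leq8$. If $N=6$, then $\tau=a_3$, and (\ref{ends}) gives $2\tau+u+v\leq12$, a contradiction. If $N=8$, then $\tau=4$, $u+v=11$, and all matchings have size $3$. By (\ref{ends}), $a_3+a_5\leq1$, so $T_4=5+2a_3+3a_4+2a_5\geq16$, a contradiction. So $N=7$. All matchings then have size $3$, which gives $a_3+a_4=\tau=4$ and $u+v=8$. Both inequalities in (\ref{ends}) are equalities, so all pairs inside $S$ and inside $S'$ are used. An element of $S\cap S'$ lies in at most $6-\tau=2$ pairs of $P\cup Q$, so two such elements would give $u+v\leq2+2+1+1<8$. Hence $|S\cap S'|=1$. Of the $20$ used pairs, $8$ are therefore cross pairs, and $B$ is of type 1.
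\end{proof}

The next lemma shows how an exceptional segment can lie on a surface. Each edge of an embedded multigraph has two \emph{sides}, and each side lies on one face.

\begin{lemma}\label{Faces}
Let $T$ be a multigraph, possibly with loops, cellularly embedded in a surface so that all faces have length $3$. Let $B$ be an exceptional segment with end sets $S,S'\subseteq V(T)$. Suppose that, apart from loops, $T[S\cup S']$ is the simple graph of used pairs of $B$. Let $D$ be the set of faces incident to a cross edge, and suppose that their vertices lie in $S\cup S'$. Let $x$ be the number of sides of edges inside $S$ that lie on faces in $D$. Then $x\not\equiv1\pmod3$ if $B$ is of type 1, and $x=8$ if $B$ is of type 2.
\end{lemma}
\begin{proof}
A face in $D$ has three distinct vertices. Otherwise it would be bounded by a loop and both sides of a cross edge, and one end of that edge would have degree $1$.

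Define the \emph{weight} of an edge as the number of its sides on faces in $D$. As we go around a vertex, we enter or leave $D$ exactly at the edges of weight $1$. So the number of these edges at the vertex is even. If it is zero and the vertex lies on a face in $D$, then all edges at the vertex have weight $2$. Cross edges have weight $2$, and every vertex of $X=S\setminus S'$ and $X'=S'\setminus S$ is incident to one. It follows that the edges of weight $1$ inside $S$ form a graph with even degrees at all vertices of $X$, and hence at all vertices of $S$. This graph is a $4$-cycle, a triangle or empty. The same holds for $S'$.

Let $B$ be of type 2, and define $x'$ for $S'$ as $x$ is defined for $S$. Each face in $D$ contains two of the $32$ sides of cross edges, so $x+x'=|D|=16$. A $4$-cycle gives total weight $4$, $6$ or $8$, a triangle gives $9$, and the empty graph gives $12$. If $x\neq8$, then $\{x,x'\}=\{4,12\}$. In this case the closed faces in $D$ form a connected surface with boundary. Its boundary is a $4$-cycle whose diagonals have weight $0$. Filling this cycle with two triangles gives a simplicial triangulation with $8$ vertices, $27$ edges and $18$ faces, contrary to Lemma \ref{Ringel}.

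Let $B$ be of type 1, with $S\cap S'=\{d\}$. Let $a$ and $a'$ be the total weights inside $X$ and inside $X'$, and let $q$ be the number of faces in $D$ containing $d$. The edges from $d$ to $X$ have total weight $q$, as do those from $d$ to $X'$. Thus $x=a+q$. Counting the sides of cross edges gives $2a+2a'+q=16$. The possibilities for the edges of weight $1$ inside $S$ are as follows, and the same list applies to $S'$ and $(a',q)$:
\begin{itemize}
\item a $4$-cycle, with $a,q\in\{2,4\}$;
\item a triangle through $d$, with $(a,q)=(5,4)$;
\item the triangle on $X$, with $a=3$ and $q\in\{0,2,4,6\}$;
\item the empty graph, with $(a,q)=(6,6)$.
\end{itemize}
If $x\equiv1\pmod3$, then $(a,q)$ is $(2,2)$ or $(3,4)$. The first gives $(a',q)=(5,2)$, which is not on the list. The second gives $a=a'=3$, so no edge at $d$ has weight $1$. Then all edges at $d$ have weight $2$, contrary to $q=4$.
\end{proof}

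We turn to the first theorem.

\begin{theorem}\label{Genus}
If $G\in\mathfrak{N}$ has Euler genus at most $g$, then
$$W(G)\leq\frac{3|V(G)|-4}{2}+\frac{2g}{7}.$$
\end{theorem}
\begin{proof}
We may assume that $g=\eg(G)$. By Lemma \ref{Reduce}, it is enough to show that $7\varepsilon\leq4g$ for a reduced interval $t$-coloring. Put $n=|V(G)|$ and $m=|E(G)|$.

\medskip\noindent\emph{Cutting into segments.}
For $1<c<t$, let $U_c$ be the set of vertices incident to the color $c$. Let $U_1$ consist of the ends of the edge of color $1$ and two further vertices of $U_2$. Define $U_t$ from the color $t$ and $U_{t-1}$ in the same way. For each vertex $y$, the set $I_y=\{c: y\in U_c\}$ is a nonempty interval.

Let $1=c_0<c_1<\cdots<c_k=t$ be the indices $c$ with $|U_c|=4$, and put $S_i=U_{c_i}$. For $1\leq i\leq k$, we define a segment $B_i$ on the sets $U_c$, $c_{i-1}\leq c\leq c_i$. Its matchings are the color classes strictly between $c_{i-1}$ and $c_i$. The set $P_i$ consists of the edges inside $S_{i-1}$ of color at most $c_{i-1}$. For $i<k$, the set $Q_i$ consists of all pairs inside $S_i$ except the edges of color less than $c_i$; it may contain non-edges. The set $Q_k$ consists of the edge of color $t$.

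We have $|P_1|=|Q_k|=1$ and $|Q_i|+|P_{i+1}|=8$ for $1\leq i<k$. The segments have $t-k-1$ matchings in total, and $\sum_i|V(B_i)|=n+4(k-1)$. Hence
\begin{equation}\label{sums}
\sum_i e(B_i)=\varepsilon,\qquad \sum_i\xi(B_i)=m-2t+2=(m-3n+6)-\varepsilon.
\end{equation}
Write $w_i=w(B_i)$. If $B_i$ is exceptional, then $S_{i-1}$ is a clique of $G$, because all its pairs are used and none of them lies in $Q_i$.

\medskip\noindent\emph{Triangulating the surface.}
Embed $G$ cellularly in a surface of Euler genus $g$. All faces have length at least $3$. As long as some face is longer, choose a corner of it whose vertex $y$ has the smallest value of $\max I_y$, and cut this corner off by a new edge. The new edges are called \emph{chords}; they may be loops or parallel to other edges. Adjacent vertices have intersecting intervals throughout this process, since the intervals of both ends of the new chord contain $\max I_y$.

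We obtain a multigraph $T$ with all faces of length $3$. Three pairwise intersecting intervals have a common point, so the vertices of each face lie in some $U_c$. By Euler's formula, the number of chords is $\sigma=3g-(m-3n+6)$. Thus (\ref{sums}) gives
\begin{equation}\label{total}
\sum_{i=1}^k w_i-4\sigma=21\varepsilon-12g.
\end{equation}

Call $B_i$ \emph{clean} if it is exceptional, $S_i$ is a clique of $G$, and no chord joins two distinct vertices of $V(B_i)$. Let $L_i=\bigcup_{c\leq c_{i-1}}U_c$, let $F_i$ be the set of faces of $T$ with all vertices in $L_i$, and let $\lambda_i$ be the number of sides of chords on faces in $F_i$. Put also $w_0=\lambda_0=0$ and $\lambda_{k+1}=2\sigma$, and define
$$\Psi_i=\sum_{j<i}w_j-2\lambda_i\qquad(0\leq i\leq k+1).$$
We prove two properties of these numbers.
\begin{description}
\item[(a)] If $B_i$ is clean of type 1, then $\Psi_i\not\equiv1\pmod3$. If it is clean of type 2, then $\Psi_i\equiv2\pmod3$.
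\item[(b)] If $i<l$ are consecutive in the list formed by $0$, the indices of the clean segments, and $k+1$, then $\Psi_l\leq\Psi_i+w_i$.
\end{description}

\noindent\emph{Proof of (a).}
Any set $U_c$ containing a cross pair of $B_i$ has $c_{i-1}<c<c_i$. So a cross pair is an edge exactly when it is used, and the faces incident to cross edges have all their vertices in $V(B_i)$. Hence Lemma \ref{Faces} applies. Let $D$ and $x$ be as in that lemma. It suffices to show that $\Psi_i\equiv x\pmod3$.

No face in $D$ belongs to $F_i$. Conversely, consider a face outside $F_i$ that is incident to an edge of $G[L_i]$. Its vertices lie in some $U_c$ with $c>c_{i-1}$, so the edge lies inside $S_{i-1}$. At least one end of the edge is not in $S_i$. Therefore $c<c_i$, the third vertex is in $S_i\setminus S_{i-1}$, and the face is in $D$. With $m_i=|E(G[L_i])|$, counting sides now gives
$$3|F_i|=2m_i-x+\lambda_i.$$

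Modulo $3$, the number $w_j$ is twice the number of used pairs of $B_j$. Let $i\geq2$, and let $\mu$ be the total size of the matchings of $B_1,\ldots,B_{i-1}$. The numbers of used pairs of these segments add up to $\mu+1+8(i-2)+|Q_{i-1}|$. Since $S_{i-1}$ is a clique, $m_i=\mu+1+2(i-2)+|Q_{i-1}|$. Thus $\sum_{j<i}w_j\equiv2m_i\pmod3$. This also holds for $i=1$, where $m_1=6$. Hence $\Psi_i\equiv2m_i+\lambda_i\equiv x\pmod3$.

\medskip\noindent\emph{Proof of (b).}
We must show that $\sum_{i<j<l}w_j\leq2(\lambda_l-\lambda_i)$. By Lemma \ref{Segment}, each positive term $w_j$ is at most $2$ and comes from an exceptional segment. This segment is not clean, for one of two reasons.

First, $S_j$ may contain a non-edge $yz$ of $G$. Then $yz\in Q_j$, so $j<k$. Let $r>j$ be the least index with $yz\notin Q_r$. The sets $S_j,\ldots,S_{r-1}$ are not cliques, so none of $B_{j+1},\ldots,B_r$ is exceptional. In particular $r<l$, and different indices $j$ give different indices $r$. Adding $yz$ to $P_r$ produces a segment and increases $w$ by $17$. Lemma \ref{Segment} gives $w_r\leq-15$, so $w_j+w_r<0$.

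Otherwise, some chord joins two distinct vertices of $V(B_j)$. If $i>0$, then one of its ends is outside $V(B_i)$. The interval of this end begins after $c_i$, so neither face at the chord is in $F_i$. If $l\leq k$, then one of its ends is outside $V(B_l)$. The interval of this end stops before $c_{l-1}$, so both faces at the chord are in $F_l$. Since the sets $F_1,\ldots,F_k$ are nested, the chord contributes $4$ to $2(\lambda_l-\lambda_i)$, and no chord contributes a negative amount. It lies in at most two exceptional segments, because the middle one of three would have two vertices common to its end sets. So the chords compensate for all remaining positive terms, and (b) follows.

\medskip
We now show by induction that $\Psi_i+w_i\leq1$ for $i=0$ and for every clean $B_i$. This is clear for $i=0$. For a clean $B_i$, property (b) and the induction hypothesis give $\Psi_i\leq1$. By (a), this improves to $\Psi_i\leq0$ if $w_i=1$, and to $\Psi_i\leq-1$ if $w_i=2$, as required.

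A last application of (b), together with (\ref{total}), gives $21\varepsilon-12g=\Psi_{k+1}\leq1$. The left side is divisible by $3$, so $7\varepsilon\leq4g$.
\end{proof}

The bound cannot be improved for any value of $g$.

\begin{theorem}\label{Sharp}
For all integers $g\geq0$ and $n\geq\frac{16g}{7}+10$, there is a connected graph $G\in\mathfrak{N}$ of order $n$ that embeds in the sphere with $g$ crosscaps and satisfies
$$W(G)=\left\lfloor\frac{3n-4}{2}+\frac{2g}{7}\right\rfloor.$$
\end{theorem}
\begin{proof}
For $k\geq1$, let $H_k$ have the $3k+6$ vertices $z,z',d_0,\ldots,d_{k+1}$ and $x_i,y_i$ ($0\leq i\leq k$). Its edges and their colors are as follows:
$$\begin{array}{c|ll}
\text{color}&\text{edges}&\\ \hline
1& zd_0&\\
2& zx_0,\ d_0y_0&\\
3& zy_0,\ d_0x_0&\\
5i& d_{i-1}x_i,\ d_ix_{i-1},\ y_{i-1}y_i&(1\leq i\leq k)\\
5i+1& d_{i-1}y_i,\ d_iy_{i-1},\ x_{i-1}x_i&(1\leq i\leq k)\\
5i+2& d_{i+1}x_{i-1},\ d_iy_i,\ y_{i-1}x_i&(1\leq i\leq k)\\
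5i+3& d_{i+1}y_{i-1},\ d_ix_i,\ x_{i-1}y_i&(1\leq i\leq k)\\
5i+4& d_id_{i+1},\ x_iy_i&(0\leq i\leq k)\\
5k+5& z'x_k,\ d_{k+1}y_k&\\
5k+6& z'y_k,\ d_{k+1}x_k&\\
5k+7& z'd_{k+1}&
\end{array}$$
Each row is a matching, no edge is repeated, and each vertex occurs in consecutive colors. So this is an interval $(5k+7)$-coloring, and its excess is $k$.

Let us embed $H_4$. Denote $z,d_0,x_0,y_0,d_1,x_1,y_1,d_2,x_2,y_2$ by $0,1,\ldots,9$, and denote $z',d_5,x_4,y_4,d_4,x_3,y_3,d_3$ by $0',1',\ldots,7'$. Take the $22$ triangles
\begin{gather*}
012,\ 013,\ 023,\ 125,\ 156,\ 146,\ 134,\ 247,\ 257,\ 357,\ 367,\ 345,\ 246,\ 236,\\
478,\ 459,\ 568,\ 689,\ 677',\ 697',\ 597',\ 587',
\end{gather*}
their images under the automorphism $j\leftrightarrow j'$ ($0\leq j\leq7$), and the quadrilateral $(4,8,4',9)$. Every edge lies on two of these faces. The faces at each vertex arrange its neighbors in a single cycle, as in the following list or its image:
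$$\begin{array}{ll}
0:\ 1\ 2\ 3 & 5:\ 6\ 1\ 2\ 7\ 3\ 4\ 9\ 7'\ 8\\
1:\ 0\ 2\ 5\ 6\ 4\ 3 & 6:\ 5\ 1\ 4\ 2\ 3\ 7\ 7'\ 9\ 8\\
2:\ 0\ 1\ 5\ 7\ 4\ 6\ 3 & 7:\ 4\ 2\ 5\ 3\ 6\ 7'\ 6'\ 9\ 5'\ 8\\
3:\ 0\ 1\ 4\ 5\ 7\ 6\ 2 & 8:\ 7\ 4\ 4'\ 7'\ 5\ 6\ 9\ 6'\ 5'\\
4:\ 7\ 2\ 6\ 1\ 3\ 5\ 9\ 8\qquad & 9:\ 4\ 5\ 7'\ 6\ 8\ 6'\ 7\ 5'\ 4'
\end{array}$$
So the faces form a surface of Euler characteristic $18-68+45=-5$, which is the sphere with $7$ crosscaps.

The first fourteen triangles and the quadrilateral $(4,5,6,7)$ form a surface of Euler characteristic $8-23+15=0$. It is the Klein bottle, since the triangles $125$, $156$, $146$, $246$, $247$, $257$ cannot be oriented coherently. A new vertex inside the quadrilateral, joined to $5$, $6$ and $7$, completes an embedding of $H_1$.

Given interval colorings of two graphs with $t_1$ and $t_2$ colors, add $t_1-1$ to the colors of the second, and identify an edge of color $t_1$ in the first with one in the second. This \emph{gluing} gives an interval $(t_1+t_2-1)$-coloring whose excess is the sum of the two excesses. If the two graphs are embedded, the new graph embeds in the connected sum of their surfaces.

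Write $g=7q+r$ with $0\leq r\leq6$. Starting from $K_2$, glue on $q$ copies of $H_4$ and $\lfloor r/2\rfloor$ copies of $H_1$. The result embeds in the sphere with $g$ crosscaps. Its excess is $4q+\lfloor r/2\rfloor=\lfloor4g/7\rfloor$, and its order is $2+16q+7\lfloor r/2\rfloor\leq n$.

To reach order $n$, glue on copies of $K_4$ and at most one path with two edges. Here $K_4$ has the color classes $\{ab\}$, $\{ac,bd\}$, $\{ad,bc\}$, $\{cd\}$; it adds two vertices and has excess $0$. The path adds one vertex and has excess $-1$. The final coloring has $\lfloor(3n-4+\lfloor4g/7\rfloor)/2\rfloor$ colors, and Theorem \ref{Genus} shows that this number is $W(G)$.
\end{proof}

The graph $H_1$, which has $9$ vertices and an interval $12$-coloring, also embeds in the torus. Indeed, take the triangulation of the torus by $K_7$ with faces $\{j,j+1,j+3\}$ and $\{j,j+2,j+3\}$ modulo $7$. Insert vertices of degree $3$ into the disjoint faces $\{0,1,3\}$ and $\{2,4,5\}$, and delete one edge between these two triples. Thus the planar bound holds on exactly two surfaces, the sphere and the projective plane.

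Gluing $h$ copies of $H_1$ gives excess $h$ on the sphere with $h$ handles. Since $\lfloor8h/7\rfloor=h$ for $h\leq6$, the integer part of the bound in Theorem \ref{Genus} is attained on these surfaces as well. We have not determined the exact maximum when only the orientable surface with $h\geq7$ handles is allowed.

Our second bound measures the distance from planarity by edge deletions. Since the skewness is at most the crossing number, it applies in particular to graphs drawn in the plane with at most $s$ crossings.

\begin{theorem}\label{Skew}
If $G\in\mathfrak{N}$ has skewness at most $s$, then
$$W(G)\leq\frac{3|V(G)|-4}{2}+\frac{s}{10}.$$
\end{theorem}
\begin{proof}
By Lemma \ref{Reduce}, it is enough to show that $5\varepsilon\leq\sk(G)$ for a reduced coloring. Cut the coloring into the segments $B_i$ of the proof of Theorem \ref{Genus}. By Lemma \ref{Segment} and (\ref{sums}),
$$5\varepsilon\leq\sum_i\bigl(e(B_i)+\xi(B_i)\bigr)=|E(G)|-3|V(G)|+6\leq\sk(G),$$
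where the last inequality follows from Euler's formula.
\end{proof}

The graph $H_1$ has $26$ edges. It contains the third power of the path $z,d_0,x_0,y_0,d_1,x_1,y_1,d_2,z'$, which is planar, has $21$ edges, and includes the edges of the first and last colors. Hence gluing $\lfloor s/5\rfloor$ copies of $H_1$ gives a graph of skewness at most $s$ with a coloring of excess $\lfloor s/5\rfloor$. Adding copies of $K_4$ and a path as above, we see that the integer part of the bound in Theorem \ref{Skew} is attained for every $s\geq0$ and every order $n\geq7\lfloor s/5\rfloor+2$.

\end{document}
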